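# A short proof of the shotgun threshold for sparse Erdős–Rényi graphs

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For a vertex $x$ of a finite simple graph, let $B_r(x)$ be the subgraph induced by the vertices within distance $r$ of $x$, rooted at $x$. The *$r$-profile* of the graph is the multiset of isomorphism types of these rooted balls. A graph is *$r$-identifiable* if every graph with the same $r$-profile is isomorphic to it.

Fix $\lambda>0$, put $p=\lambda/n$, and let $G\sim\mathcal G(n,p)$. Let $T,T'$ be independent Galton–Watson trees with Poisson$(\lambda)$ offspring, and set
$$\gamma=\mathbb P(T\cong T'\text{ as rooted trees}),\qquad \alpha=\lambda^2\gamma,\qquad r_*=\frac{\log n}{\log(1/\alpha)}.$$
We write *whp* for "with probability tending to 1 as $n\to\infty$".

**Theorem** (Ding, Jiang and Ma [6]). *Fix $\lambda>0$ and $\varepsilon>0$.*

1. *If $r\le(1-\varepsilon)r_*$, then whp $G$ is not $r$-identifiable.*
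2. *If $r\ge(1+\varepsilon)r_*$, then whp $G$ is $r$-identifiable, and a polynomial-time algorithm recovers it from its $r$-profile.*

**Previous work.** Mossel and Ross [8] posed the problem and showed that the threshold has order $\log n$ when $\lambda\ne1$. Johnston, Kronenberg, Roberts and Scott [7] studied radii $r=o(\log n)$. To my knowledge, [6] contains the only previous proof of the theorem. Its hard part is (2), where balls may overlap and contain cycles. It handles them by a joint exploration with cutting and grafting, volume estimates for Galton–Watson trees conditioned to be isomorphic, and a case analysis of blocks and bridges.

**What is new.** We give a short proof of the full theorem that uses none of these tools. We compare two non-backtracking walks instead of two balls, and we look only a *constant* distance away from the walks. A single first-moment bound (Proposition 3) then covers every way in which the walks can overlap or close cycles. We never estimate the volume of an $r$-ball, and we never separate the cases $\lambda<1$, $\lambda=1$ and $\lambda>1$. For (1), we choose the obstruction so that its second moment factorises. The only outside result needed, beyond elementary probability, is that isomorphism of vertex-coloured trees can be tested in polynomial time [1].

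**Borrowed ideas.** Three ideas come from [6], which builds on [8]: vertices with two long arms should be recognisable, the graph can be assembled around them, and the obstruction is a pair of matching tree components. Our obstruction is a decorated form of the two-path example in [7], and we count pieces with multiplicity as is done there. The first-moment bound is modelled on counts of repeats in random sequences [4]. Property (c) of Lemma 2 is the "tangle-free" property of [5]. Our vertex colours are truncated universal covers, equivalently the colours of colour refinement [3]. They were used for canonical labelling of sparse random graphs in [2, 9].

Throughout, we may assume that $\varepsilon<1$ and that $n$ is large. Implicit constants depend only on $\lambda$ and $\varepsilon$.

## 2. The constant $\alpha$

For a finite rooted tree $\tau$, let $|\tau|$ be its number of vertices, $\operatorname{aut}\tau$ its number of rooted automorphisms, and $i_k(\tau)$ its number of vertices at depth less than $k$. Sums over $\tau$ run over isomorphism types. Let $T|_k$ be $T$ cut off at depth $k$. For $\tau$ of height at most $k$,
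$$\pi_k(\tau):=\mathbb P(T|_k\cong\tau)=\frac{\lambda^{|\tau|-1}e^{-\lambda i_k(\tau)}}{\operatorname{aut}\tau}.\tag{1}$$
This follows by induction on $k$, because the numbers of children of the root whose subtrees have the various types $\sigma$ are independent Poisson variables with means $\lambda\pi_{k-1}(\sigma)$.

Put $s=\lambda e^{-\lambda}\le 1/e$. Taking $k$ larger than the height of $\tau$ gives
$$w(\tau):=\lambda\,\mathbb P(T\cong\tau)=s^{|\tau|}/\operatorname{aut}\tau .$$
Finally, let $g_k=\sum_\tau\pi_k(\tau)^2=\mathbb P(T|_k\cong T'|_k)$.

**Lemma 1.** *We have $\alpha=\lim_{k\to\infty}\lambda^2g_k=\sum_\tau w(\tau)^2$, and $0<\alpha<1$.*

*Proof.* Let $\gamma_0$ be the probability that $T$ and $T'$ are finite and isomorphic, so that $\lambda^2\gamma_0=\sum_\tau w(\tau)^2$. A Poisson variable of any mean takes a given value $j\ge1$ with probability at most $e^{-j}j^j/j!<1/2$. Condition on $T'$ and reveal $T$ one generation at a time. The probability that the two trees have equal, positive generation sizes at all depths $1,\dots,k$ is then at most $2^{-k}$. Hence
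$$\gamma_0\le\gamma\le g_k\le\gamma_0+2^{-k},$$
which proves both identities. There are at most $4^{j-1}$ rooted trees with $j$ vertices, so $0<\alpha\le\sum_{j\ge1}4^{j-1}e^{-2j}=1/(e^2-4)<1$. ∎

## 3. Below the threshold

Let $m=\lceil2(1-\varepsilon)r_*\rceil\ge 2r$. By Lemma 1, we can fix $M\ge2$ with $\alpha_M:=\sum_{|\tau|\le M}w(\tau)^2>\alpha^{1/(1-\varepsilon)}$. Since $\alpha^{r_*}=1/n$, we have $n^2\alpha_M^m\to\infty$.

Let $\omega=(\tau_1,\dots,\tau_m)$ be a sequence of rooted tree types, each with at most $M$ vertices. Build an unrooted tree $S_\omega$ from a path, its *spine*, whose vertices are, from left to right:

- $M$ vertices with nothing attached;
- one vertex with a pendant leaf;
- the roots of $\tau_1,\dots,\tau_m$;
- $M+1$ vertices with nothing attached.

Let $S_\omega^+$ be $S_\omega$ with one new leaf added at each end of the spine.

**If $G$ has components $S_\omega$ and $S_\omega^+$, it is not $r$-identifiable.** Move the right new leaf of $S^+_\omega$ to the right end of $S_\omega$. Components of orders $j,j+2$ become components of orders $j+1,j+1$, so the isomorphism type of the graph changes.

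The two new leaves were more than $2r$ apart, so their $r$-balls do not change. Every other vertex of the two components is one of the two copies of some $z\in S_\omega$. In $S_\omega^+$, the ball $B_r(z)$ misses at least one new leaf. If it misses the right one, both copies of $z$ keep their balls. If it misses the left one, the two copies exchange balls. So the $r$-profile is unchanged.

**Such a pair exists whp.** The spine is the unique longest path of $S_\omega$. Its $(M+1)$-st vertex from the left has degree 3, and its $(M+1)$-st vertex from the right has degree 2. So any isomorphism $S_\omega\to S_{\omega'}$ preserves the spine and its direction, and the same holds for the trees $S_\omega^+$, which have larger diameter. Thus all the trees $S_\omega,S^+_\omega$ are pairwise non-isomorphic, and $\operatorname{aut}S_\omega=\operatorname{aut}S^+_\omega=\prod_i\operatorname{aut}\tau_i$.

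Let $S_1,\dots,S_j$ be unrooted trees with $t=O(\log n)$ vertices in total. The expected number of $j$-tuples of distinct components of $G$ isomorphic to $S_1,\dots,S_j$ is
$$\frac{n(n-1)\cdots(n-t+1)}{\prod_i\operatorname{aut}S_i}\,p^{t-j}(1-p)^{tn-O(t^2)}=(1+o(1))\prod_i\frac{n\,s^{|S_i|}}{\lambda\operatorname{aut}S_i},\tag{2}$$
uniformly in the trees. The factors on the right for $S_\omega$ and $S_\omega^+$ are
$$\mu_\omega=\frac n\lambda\, s^{2M+3}\prod_{i}w(\tau_i)\qquad\text{and}\qquad\mu_\omega^+=s^2\mu_\omega .$$
Hence $\nu:=\sum_\omega\mu_\omega\mu^+_\omega=\Theta(n^2\alpha_M^m)\to\infty$, and $\mu_\omega^+\le\mu_\omega\le\sqrt\nu/s$.

Let $N$ count the pairs of components of the form $(S_\omega,S_\omega^+)$. Two such pairs can share a component only if they have the same $\omega$. So (2) gives $\mathbb EN\sim\nu$ and
$$\mathbb EN^2\sim\nu^2+\sum_\omega\mu_\omega\mu_\omega^+(1+\mu_\omega+\mu_\omega^+)=\nu^2+O(\nu^{3/2}).$$
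Therefore $\mathbb P(N>0)\ge(\mathbb EN)^2/\mathbb EN^2\to1$. This proves part 1 of the theorem. ∎

## 4. Above the threshold: recognising vertices

Let $R=\lceil(1+\varepsilon/2)r_*\rceil$, so that $n^{1/R}\le\alpha^{-1/(1+\varepsilon/2)}$. By Lemma 1, we can fix constants $k\ge1$ and $\theta\in(0,1)$ with
$$n^{1/R}\lambda^2g_k\le\theta^2.\tag{3}$$
Let $L=\lfloor\eta\log n\rfloor$, where the constant $\eta>0$ is small enough for Lemma 2 below and for
$$L\le R,\qquad R+k+2L\le(1+\varepsilon)r_*.\tag{4}$$

**Lemma 2.** *There is a constant $K$ such that whp:*

- (a) *all degrees of $G$ are at most $\log n$;*
- (b) *every subgraph of $G$ with $v\le5R$ vertices has fewer than $v+K$ edges;*
- (c) *every ball of radius $L$ in $G$ contains at most one cycle.*

*Proof.* Some degree is at least $d$ with probability at most $n\lambda^d/d!$, which gives (a). For $j\geq 1$, the expected number of subgraphs with $v$ vertices and $v+j$ edges is
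$$\binom nv\binom{\binom v2}{v+j}p^{v+j}\le(e^2\lambda)^v\Big(\frac{e\lambda v}{n}\Big)^j .$$
For (b), take $j=K$ large and sum over $v\le5R$. If (c) fails, some ball has two edges outside a breadth-first spanning tree. These edges and the tree paths from their ends to the root form a subgraph with $v\le4L+1$ vertices and $v+1$ edges. For small $\eta$, the bound with $j=1$ excludes this whp. ∎

From now on, *walk* means a non-backtracking walk, that is, one with $x_{i-1}\ne x_{i+1}$ for all $i$. A vertex is *deep* if it is the midpoint of a walk of length $2R$. Let $U(x)$ be the rooted tree whose vertices are the walks of length at most $R+k$ starting at $x$, each joined to its one-step extensions. The *colour* of $x$ is the isomorphism type of $U(x)$. The ball $B_{R+k}(x)$ determines the colour of $x$, and the colour determines whether $x$ is deep.

**Proposition 3.** *Whp, every deep vertex $x$ of $G$ for which $B_{L-1}(x)$ is a tree has a colour shared by no other vertex.*

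*Proof.* Suppose that (a)–(c) hold and that such a vertex $x$ has the same colour as $x'\ne x$. In Steps 1–3 we extract a small configuration from $G$. In Step 4 we show that whp no such configuration exists.

**Step 1: two matching walks.** A *corner* is an unoriented path $zyz'$ of length two, and $y$ is its *centre*. Its *letter* is the isomorphism type of the tree of walks in $G$ of length at most $k$ that start at $y$ and whose first step avoids $z$ and $z'$.

Take a walk $(x_i)_{-R\le i\le R}$ with $x_0=x$. It corresponds to a path centred at the root of $U(x)$. Its letters are the trees hanging off this path, cut at depth $k$. An isomorphism $U(x)\to U(x')$ therefore gives a walk $(x'_i)_{-R\le i\le R}$ with $x'_0=x'$ such that
$$x_{i-1}x_ix_{i+1}\ \text{ and }\ x'_{i-1}x'_ix'_{i+1}\ \text{ have the same letter whenever }|i|<R.\tag{5}$$

Let $b$ be the least positive index with $x_b=x_b'$, or $b=R$ if there is none. Let $a$ be the greatest negative index with $x_a=x'_a$, or $a=-R$ if there is none. Put $W=(x_a,\dots,x_b)$ and $W'=(x'_a,\dots,x'_b)$. Let $F$ be the graph formed by the vertices and edges of these two walks. It has at most two components. Say it has $v\le4R+2$ vertices and $f$ edges.

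*Every tree component of $F$ has more than $2R$ vertices.* Indeed, a walk in a tree is a path, so this is clear if $(a,b)=(-R,R)$. Otherwise the walks meet at one end, say $x_a=x_a'$, and both lie in the tree. They leave $x_a$ by different edges and so never meet again. Hence $b=R$, and the tree has $2(b-a)+1>2R$ vertices.

Now $v-f$ is at most the number of tree components. Also, the component of $x$ has more than $L$ vertices, since otherwise it would lie in $B_{L-1}(x)$ and be a tree that is too small. Together with (b), this gives
$$v-f\le\frac v{2R},\qquad -2\le f-v<K,\qquad v>L.\tag{6}$$

**Step 2: there are few patterns.** The *pattern* is the triple $(F,W,W')$ up to renaming the vertices. We claim that only $(\log n)^{O(1)}$ patterns can arise from graphs satisfying (a)–(c).

Only the four ends of the walks can have degree less than 2 in $F$, and $\sum_y(\deg_Fy-2)=2(f-v)<2K$. Hence
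$$\sum_{y:\ \deg_Fy\ne2}\deg_Fy=O(1).\tag{7}$$
So $F$ is a subdivision of a multigraph with $O(1)$ edges, loops allowed. This leaves $(\log n)^{O(1)}$ choices for $F$.

To describe $W$ or $W'$ inside $F$, give its length, its two ends and every $L$-th vertex. These are $O(1)$ vertices. Each stretch between them lies in the $L$-ball of $F$ around its first vertex, and by (c) this ball has at most one cycle. In such a graph there are at most three walks with given ends and length: a walk either uses no edge of the cycle or runs round it in one of two directions. The claim follows.

**Step 3: almost every vertex of $F$ carries a repeated tree.** Grow a breadth-first forest in $G$ to depth $k$, starting from all vertices of $F$ at once. This gives disjoint trees $\tau_y$, rooted at the vertices $y$ of $F$, which cover all vertices within distance $k$ of $F$.

Call an edge of $G$ *extra* if it joins two vertices of the forest but belongs to neither the forest nor $F$. There are fewer than $K+2$ extra edges. Otherwise, add $K+2$ of them to $F$, together with the forest paths from their ends to $F$. The resulting graph has at most $v+2k(K+2)\le5R$ vertices and violates (b).

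Call $y\in V(F)$ *clean* if it has degree 2 in $F$, is not an end of $W$ or $W'$, and $\tau_y$ touches no extra edge. By (7), all but $O(1)$ vertices of $F$ are clean, and only $O(1)$ corners of $F$ have a centre that is not clean. A clean vertex $y$ is the centre of exactly one corner of $F$, which we identify with $y$. The letter of this corner is $\tau_y$, because every edge of $G$ at a vertex of depth less than $k$ in $\tau_y$ belongs to $\tau_y$, except for the two edges of $F$ at $y$.

For $a<i<b$, declare the two corners in (5) equivalent. This generates an equivalence relation on the corners of $F$ that depends only on the pattern, and equivalent corners have the same letter. Since $x_i\ne x_i'$ for $a<i<b$, each clean vertex is equivalent to a corner other than itself.

Discard every clean vertex that is the only clean member of its class. Each such class contains a corner that is not clean, so only $O(1)$ vertices are discarded. The set $Y$ of remaining clean vertices has the following properties.

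- (A) $|Y|=v-O(1)$, and the equivalence relation splits $Y$ into classes of size at least 2.
- (B) The trees $\tau_y$, $y\in Y$, are disjoint, have height at most $k$, and meet $F$ only in their roots. Trees in the same class are isomorphic.
- (C) These trees and $F$ have $t\le(\log n)^{O(1)}$ vertices in total, by (a). No vertex at depth less than $k$ in these trees is adjacent to any of the other $n-t$ vertices.

**Step 4: the first moment.** Fix a pattern satisfying (6), a set $Y$ satisfying (A), and the types of the trees $\tau_y$, $y\in Y$. By (1), the expected number of copies of this configuration in $G$ that satisfy (B) and (C) is at most
$$n^vp^f\prod_{y\in Y}\frac{(np)^{|\tau_y|-1}}{\operatorname{aut}\tau_y}(1-p)^{(n-t)\,i_k(\tau_y)}\ \le\ e^{\lambda t^2/n}\,n^{v-f}\lambda^f\prod_{y\in Y}\pi_k(\tau_y),$$
and $e^{\lambda t^2/n}\le2$. Now sum over the types, one for each class. A class of size $j\ge2$ contributes at most
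$$\sum_\tau\pi_k(\tau)^j\le\Big(\sum_\tau\pi_k(\tau)^2\Big)^{j/2}=g_k^{j/2}.$$
By (A), (6) and (3), the sum is therefore at most
$$2\,n^{v-f}\lambda^fg_k^{|Y|/2}=O\Big(\big(n^{1/R}\lambda^2g_k\big)^{v/2}\Big)=O(\theta^L)=n^{-\Omega(1)}.$$
There are $(\log n)^{O(1)}$ patterns by Step 2, and for each there are $(\log n)^{O(1)}$ sets $Y$ by (A). A union bound and Lemma 2 finish the proof. ∎

## 5. Above the threshold: assembling the graph

In any graph, call a deep vertex an *anchor* if no other vertex has its colour. A *cluster* is a component of the subgraph induced by the deep vertices that are not anchors. Call the graph *tame* if each cluster contains at most one cycle and any two vertices of a cluster are at distance less than $2L$ in the graph.

Whp $G$ is tame. Indeed, by Proposition 3, every vertex of a cluster has a cycle in its $(L-1)$-ball. For adjacent vertices $x,y$ of the cluster, both cycles lie in $B_L(x)$, so they coincide by (c). The whole cluster thus lies in $B_{L-1}(o)$ for a vertex $o$ of this common cycle, and (c) gives tameness.

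The next lemma is deterministic.

**Lemma 4.** *Let $r\ge R+k+2L$. The $r$-profile of an $n$-vertex graph determines whether it is tame. A tame graph can be recovered up to isomorphism from its $r$-profile in polynomial time.*

*Proof.* **Tameness.** The ball $B_r(x)$ gives the colours of all vertices within distance $2L$ of $x$. The colours of the roots tell us which colours belong to anchors. If the root $x$ of a ball lies in a cluster, explore that cluster from $x$. Either we reach a cluster vertex at distance $2L$ from $x$, and the graph is not tame, or we see the whole cluster and the colours of all its neighbours. So the profile decides tameness. Assume from now on that the graph is tame.

**The deep vertices.** Name each anchor by its colour. The balls rooted at anchors give all edges between anchors.

The *record* of a cluster is the cluster itself, with each vertex tagged by its colour and by the names of its adjacent anchors. A cluster with $j$ vertices yields its record exactly $j$ times, once from the ball of each of its vertices. Group the records by isomorphism type, divide each count by the corresponding $j$, and attach that many copies to the anchors as the tags prescribe. This recovers the subgraph induced by the deep vertices, together with their colours.

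**The other vertices.** Every vertex on a cycle is deep. So is every vertex on a path between two deep vertices: a deep vertex starts walks of length $R$ along two different edges, so the path extends by $R$ steps at each end. Hence each component $S$ of the subgraph induced by the non-deep vertices is a tree, joined to the deep vertices by at most one edge.

Suppose there is such an edge $xy$, with $x$ deep and $y\in S$. Then $y$ starts a walk of length $R$ through $x$. As $y$ is not deep, it starts no path of length $R$ in $S$. So the branch of $U(x)$ through $y$ is a copy of $S$ that does not reach depth $R+1$. A branch through a deep neighbour of $x$ does reach depth $R+1$. The trees attached to $x$ are therefore determined by its colour, and we copy them from any ball whose root has that colour.

If there is no such edge, then $S$ is a tree component of diameter less than $2R$. Conversely, no such component has a deep vertex. These components have radius at most $R<r$, so they appear exactly as the balls that are trees of diameter less than $2R$ rooted at a centre. Group these balls by unrooted isomorphism type and divide each count by the number of centres, which is one or two. This completes the recovery.

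**Running time.** We need not build the trees $U(x)$. For adjacent $y,z$, let $\beta_j(y,z)$ be the type of the tree of walks of length at most $j$ from $z$ whose first step avoids $y$. Then $\beta_{j+1}(y,z)$ is the multiset of the $\beta_j(z,z')$ over the neighbours $z'\ne y$ of $z$. The colour of $y$ is the multiset of the $\beta_{R+k-1}(y,z)$ over its neighbours $z$.

Run this recursion on the disjoint union of the input balls. After each round, rename the multisets by integers and record the heights of the trees they represent. This takes polynomial time. It gives the colour of every vertex within distance $2L$ of a root and tells us whether that vertex is deep.

All remaining isomorphism tests concern tagged connected graphs with at most one cycle. They reduce to isomorphism of coloured trees by trying every way to delete a cycle edge and mark its ends. ∎

By (4), Lemma 4 applies whenever $r\ge(1+\varepsilon)r_*$. Whp $G$ is tame. In that case, every graph $H$ with the same $r$-profile is also tame, and the output of the algorithm on this profile is isomorphic to both $G$ and $H$. This proves part 2 of the theorem. ∎
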